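# Elliptic quadric bundles and other hypersurface bundles in $\mathbb P^{2n}$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Abo, Decker and Sasakura [ADS, Theorem 0.1] proved that $\mathbb P^4$ contains elliptic conic bundles of degree 8, and they described all of them. Here the existence and the classification are extended to every dimension and to fibres of every degree.

A *hypersurface bundle of fibre degree $k$* is a smooth connected $n$-fold $X\subset\mathbb P^{2n}$, $n\ge2$, with a morphism onto a smooth projective curve $C$ whose general fibre is a hypersurface of degree $k$ in an $n$-plane. We write $d=\deg X$.

**Theorem 0.1.** *(i) Let $X\subset\mathbb P^{2n}$ be a hypersurface bundle over an elliptic curve $C$. Then $X$ lies in a projective bundle $Y=\mathbb P(\mathcal E)$ over $C$ and is embedded by the complete tautological system $|H|$. There are three possibilities.*

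- *(a) $k=1$ and $d=2n+1$. Here $X=Y$, and $\mathcal E$ is stable of rank $n$ and degree $2n+1$.*
- *(b) $k=2$ and $d=4n$. Here $X\in|2H|$ and*
$$\mathcal E=\mathcal O\oplus\bigoplus_{i=1}^l\mathcal A_{r_i}\otimes\mathcal M_i,\qquad r_1+\dots+r_l=n,$$
*where the $\mathcal M_i$ are pairwise non-isomorphic line bundles of degree 2 and $\mathcal A_r$ is the indecomposable unipotent bundle of rank $r$. The sectional genus is $2n+1$, and exactly $4n$ fibres are singular.*
- *(c) $k=n+1$ and $d=n(2n+1)$. Here $X\equiv-K_Y$, and $\mathcal E$ is stable of rank $n+1$ and degree $2n+1$. All fibres are smooth, and $K_X\equiv0$.*

*(ii) All three cases occur for every $n\ge2$ and every elliptic curve. For each $\mathcal E$ as in (b), the members of $|2H|$ embedded by $|H|$ form the complement of $l+1$ hyperplanes, and the general one is smooth. For each $\mathcal E$ as in (c), a divisor $X\equiv-K_Y$ is embedded by $|H|$ if and only if it does not contain the double locus of $Y\to\mathbb P^{2n}$.*

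For $n=2$, case (b) gives the surfaces of [ADS]. They are obtained there as dependency loci of four sections of a rank-5 bundle, and smoothness is proved for general sections. Our description is of a different kind, and it gives an exact embedding criterion. Case (c) gives abelian and bielliptic surfaces of degree 10 (compare [HM], [Se]). Surfaces in $\mathbb P^4$ fibred in lines are classified in [La], [Au], those fibred in conics in [ES], [BR], and other plane curve fibrations in [Ra].

For $n\ge3$ the scrolls (a) are known [IT]. Sierra [Si] points out that hypersurface fibrations in $\mathbb P^{2n}$ are otherwise unexplored, and as far as I know the series (b) and (c) are new.

The assumption on the base curve can usually be dropped:

**Theorem 0.2.** *Let $X\subset\mathbb P^{2n}$ be a hypersurface bundle of fibre degree $k$ over a curve of genus $g$. If $k=1$, or if $n\ge21$, then $g\le1$.*

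The case $k=1$ is the conjecture of Ionescu and Toma on scrolls in $\mathbb P^{2n}$, which they proved for $n\le4$ [IT]. Together the two theorems give:

**Corollary 0.3.** *For $n\ge21$, the hypersurface bundles in $\mathbb P^{2n}$ over irrational curves are exactly those of Theorem 0.1. In particular, every such quadric bundle is elliptic of degree $4n$.*

I have not been able to exclude $g\ge2$ when $k\ge2$ and $3\le n\le20$.

Section 1 studies the double points of the scroll swept out by the spans of the fibres, the scroll used for $n=2$ in [BR] and [ADS, Remark 2.4]. Section 2 proves Theorem 0.1. Section 3 proves a genus inequality of Castelnuovo type for vector bundles and deduces Theorem 0.2.

**Notations 0.4.** We work over $\mathbb C$.

- $\mathbb P^{2n}=\mathbb P(V)$ is the space of lines in $V$.
- $C$ has genus $g\ge1$, and $Z$ always denotes an effective divisor of degree 2 on $C$.
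- $\mathbb P(\mathcal E)$ is the bundle of lines in $\mathcal E^\vee$, with tautological class $H$ and fibre class $F$.
- On $C\times C$, $F_i$ is a fibre of $\mathrm{pr}_i$ and $\Delta$ is the diagonal. Thus $F_i^2=0$, $F_1F_2=F_i\Delta=1$ and $\Delta^2=2-2g$.
- For a bundle $\mathcal B$ on $C$, $\mathcal B^{[2]}$ is the bundle on $C\times C$ with fibre $H^0(\mathcal B|_{p+q})$ at $(p,q)$. It is an extension
$$0\to\mathrm{pr}_2^*\mathcal B(-\Delta)\to\mathcal B^{[2]}\to\mathrm{pr}_1^*\mathcal B\to0.$$

## 1. The scroll of spans

Consider an exact sequence of vector bundles on $C$,
$$0\to\mathcal E^\vee\to V\otimes\mathcal O\to\mathcal Q\to0,\qquad e=\deg\mathcal E=\deg\mathcal Q.$$
Put $Y=\mathbb P(\mathcal E)\subset C\times\mathbb P(V)$ and
$$\Lambda_Z=\ker\bigl(V\to H^0(\mathcal Q|_Z)\bigr).$$
Then $Z\times\{x\}\subset Y$ if and only if $x\in\mathbb P(\Lambda_Z)$.

**Lemma 1.1.** *(i) A closed subscheme $X\subset Y$ is embedded in $\mathbb P(V)$ if and only if it contains no $Z\times\{x\}$.*

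*(ii) $\Lambda_Z$ is dual to the cokernel of $V^*\to H^0(\mathcal E|_Z)$.*

*Proof.* (i) A proper morphism is a closed embedding if and only if all its fibres have length at most 1. Here the fibres are subschemes of $C$.

(ii) Let $\tau$ be a linear form on $\mathcal O_Z$ whose kernel consists of the constants. The pairing $\tau(ab)$ is nondegenerate. It identifies $H^0(\mathcal E|_Z)^*$ with $H^0(\mathcal E^\vee|_Z)\subset V\otimes\mathcal O_Z$. The annihilator of $V^*$ is the intersection of this subspace with $V\otimes1$, which is $\Lambda_Z$. ∎

Now let $X$ be a hypersurface bundle over $C$. Since $g\ge1$, Barth's theorem [Ba] shows that $X$ lies in no hyperplane. The spans of the general fibres define a morphism from $C$ to a Grassmannian. This gives a sequence as above with $X\subset Y$ and $V^*\subset H^0(\mathcal E)$.

If $k=1$, then $X=Y$, $\operatorname{rk}\mathcal E=n$ and $d=e$. If $k\ge2$, then $\operatorname{rk}\mathcal E=n+1$, $\operatorname{rk}\mathcal Q=n$, and $X$ is the divisor of a section of $\mathcal O(kH)\otimes\mathcal B$ for a line bundle $\mathcal B$ on $C$. With $b=\deg\mathcal B$ we have $d=ke+b$.

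**Proposition 1.2.** *If $k=1$, then*
$$d^2=(2n+1)d+n(n+1)(g-1).\tag{1}$$
*If $k\ge2$, then*
$$d^2=(2kn+1)d-k(k-1)e+kn(kn-k+2)(g-1),\tag{2}$$
$$(n+1)d\ge nke.\tag{3}$$
*Equality holds in (3) if and only if all fibres are smooth.*

*Proof.* The normal bundle of $X$ satisfies $c_n(N)=d^2$. Put $\gamma=2g-2$ and $r=\operatorname{rk}\mathcal E$. Then
$$c(T_Y)=(1-\gamma F)\bigl((1+H)^r-eF(1+H)^{r-1}\bigr).$$
For $k=1$ this gives $c(N)=(1+\gamma F)(1+H)^{n+1}+dF(1+H)^n$, and (1) follows. For $k\ge2$ it gives
$$c(N)=(1+kH+bF)\bigl((1+\gamma F)(1+H)^n+eF(1+H)^{n-1}\bigr).$$
Since $H^n=d$ and $FH^{n-1}=k$ on $X$, we obtain (2).

The discriminant of a form of degree $k$ in $n+1$ variables is an invariant of degree $(n+1)(k-1)^n$. Applied to the equation of $X$, it is a section of a line bundle on $C$ of degree
$$(k-1)^n\bigl((n+1)b+ke\bigr)=(k-1)^n\bigl((n+1)d-nke\bigr).$$
This section is nonzero because the general fibre is smooth. ∎

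**Proposition 1.3.** *Let $k\ge2$.*

*(i) $\dim\Lambda_Z\le2$ for all $Z$, and $\dim\Lambda_Z=1$ for general $Z$.*

*(ii) The kernel $H^0(\mathcal E^\vee)$ of $V\to H^0(\mathcal Q)$ has dimension at most 1. If it is nonzero, then $b=1$ or $\mathcal B\cong\mathcal O$.*

*Proof.* (i) On $Z\times\mathbb P(\Lambda_Z)$ the equation of $X$ is an element of $H^0(\mathcal B|_Z)\otimes S^k\Lambda_Z^*$, that is, a pair of forms. By Lemma 1.1 they have no common zero. Hence $\dim\Lambda_Z\le2$. Also $\dim\Lambda_Z\ge(2n+1)-2n=1$.

Suppose that the dimension is always 2. Then the $\Lambda_{p+q}$ form a rank-2 bundle $\mathcal U$ on $C\times C$. On the bundle of lines in $\mathcal U$ we get a nowhere vanishing section of $\mathcal O(k)\otimes\mathcal B^{[2]}$. Pushing its second Chern class forward to $C\times C$ gives $k^2c_1(\mathcal U^\vee)+kc_1(\mathcal B^{[2]})=0$. Thus
$$k\,c_1(\mathcal U^\vee)=\Delta-b(F_1+F_2)$$
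in the torsion-free group $H^2(C\times C,\mathbb Z)$. As a correspondence, the right side acts as the identity on $H^1(C,\mathbb Z)\ne0$. So it is not divisible by $k$, a contradiction.

(ii) The kernel lies in every $\Lambda_Z$, so it has dimension at most 1. If $v$ spans it, then $\sigma=C\times\langle v\rangle$ lies in $Y$, and $\mathcal O_Y(X)|_\sigma\cong\mathcal B$. By Lemma 1.1, $X\cap\sigma$ has length at most 1. ∎

## 2. Bundles over an elliptic curve

In this section $g=1$. We use the following facts from [At]. Indecomposable bundles on $C$ are semistable, and those of slope 2 are the $\mathcal A_r\otimes\mathcal M$ with $\deg\mathcal M=2$. For $\mathcal P\in\operatorname{Pic}^0C$, both $h^0(\mathcal A_r\otimes\mathcal P)$ and $h^1(\mathcal A_r\otimes\mathcal P)$ equal 1 if $\mathcal P$ is trivial, and 0 otherwise. A semistable bundle has $h^1=0$ if its slope is positive, and it is globally generated if its slope exceeds 1.

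By Serre duality, a globally generated bundle with no trivial quotient has $h^1=0$.

We begin with the numerical invariants.

**Proposition 2.1.** *If $k\ge2$, then $(k,e,d)=(2,\,2n,\,4n)$ or $(k,e,d)=(n+1,\,2n+1,\,n(2n+1))$.*

*Proof.* By Proposition 1.3, $V\to H^0(\mathcal Q|_Z)$ is onto for general $Z$. So $\mathcal Q$ has no trivial quotient, and $e=h^0(\mathcal Q)\ge2n$. With $j=2kn+1-d$, formula (2) reads
$$jd=k(k-1)e.$$
In particular $j\ge1$.

If $b\ge0$, then $d\ge ke\ge2kn$. Hence $j=1$, $d=2kn$ and $e=2n$. It follows that $k=2$.

If $b<0$, then $e\ge2n+1$ by Proposition 1.3 (ii). Moreover $j=(k-1)ke/d>k-1$, so (3) gives
$$k\le j\le(k-1)\frac{n+1}{n}.$$
Therefore $k\ge n+1$. On the other hand,
$$(2n-1)k+1\ \ge\ d\ \ge\ \frac{nke}{n+1}\ \ge\ \frac{nk(2n+1)}{n+1}=(2n-1)k+\frac{k}{n+1}.$$
So $k=n+1$, and equality holds throughout. ∎

*Proof of Theorem 0.1 (i).* Let $k=1$. Then $d=2n+1$ by (1). By Lemma 1.1, $V^*\to H^0(\mathcal E|_Z)$ is onto for every $Z$. Hence $h^1(\mathcal E)=0$, $V^*=H^0(\mathcal E)$, and $h^1(\mathcal E(-Z))=0$ for every $Z$. So an indecomposable summand of rank $r$ has degree at least $2r+1$. There is therefore only one summand, and it is stable because its rank and degree are coprime.

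Let $(k,e,d)=(2,2n,4n)$. Then $b=0$, and $V\to H^0(\mathcal Q)$ has a kernel. By Proposition 1.3, $\mathcal B\cong\mathcal O$ and $h^0(\mathcal E^\vee)=1$. As $\mathcal E$ is globally generated, $\mathcal E=\mathcal O\oplus\mathcal F$ with $h^1(\mathcal F)=0$. Thus $V^*=H^0(\mathcal E)$, and Lemma 1.1 (ii) gives
$$\dim\Lambda_Z=1+h^0(\mathcal F(-Z)).\tag{4}$$
For general $Z$ the degree 0 bundle $\mathcal F(-Z)$ has no sections, so all indecomposable summands of $\mathcal F$ have slope 2. Since $h^0(\mathcal F(-Z))\le1$ for every $Z$, the corresponding $\mathcal M_i$ are distinct.

By adjunction $K_X+(n-1)H\equiv2nF$, so the sectional genus is $2n+1$. At a singular fibre, the derivative of the quadratic form along $C$ has no zero on the vertex, because $X$ is smooth. So the vertex is a point and the discriminant vanishes simply. The discriminant has degree $4n$.

In the remaining case $X\equiv(n+1)H-(2n+1)F\equiv-K_Y$. Equality holds in (3), so all fibres are smooth. Smooth hypersurfaces of degree $k\ge3$ have finite projective automorphism groups and an affine moduli space [MFK, Proposition 4.2]. Hence all fibres are projectively equivalent, and $Y$ becomes trivial on a finite étale cover of $C$. So $\mathcal E$ is semistable, and it is stable because $n+1$ and $2n+1$ are coprime. In particular $V^*=H^0(\mathcal E)$. ∎

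We turn to part (ii). In case (a), $h^1(\mathcal E(-Z))=0$ for all $Z$, so Lemma 1.1 shows that $Y$ is embedded.

Let $\mathcal E=\mathcal O\oplus\mathcal F$ be as in (b), and put $V^*=H^0(\mathcal E)$. The pencil $|\mathcal M_i|$ presents $C$ as a double cover $w_i^2=f_i$ of $\mathbb P^1$, with $f_i$ a binary quartic. Accordingly
$$H^0(\mathcal M_i^2)=S^2H^0(\mathcal M_i)\oplus\mathbb Cw_i.$$
Fix surjections $\mathcal E\to\mathcal O$ and $\mathcal E\to\mathcal F\to\mathcal M_i$. For $Q\in H^0(S^2\mathcal E)$, let $\lambda_0(Q)$ be its image in $H^0(\mathcal O)$. Let $\lambda_i(Q)$ be the coefficient of $w_i$ in its image in $H^0(\mathcal M_i^2)$.

**Proposition 2.2.** *The linear forms $\lambda_0,\dots,\lambda_l$ are nonzero. The divisor $X=\{Q=0\}$ is embedded by $|H|$ if and only if $\lambda_0(Q)\cdots\lambda_l(Q)\ne0$. For general $Q$ it is a smooth quadric bundle.*

*Proof.* Clearly $\lambda_0\ne0$. The kernels of $\mathcal F\to\mathcal M_i$ and $S^2\mathcal F\to\mathcal M_i^2$ are iterated extensions of line bundles of positive degree. So both maps are onto on global sections, and $\lambda_i\ne0$.

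Let $v\in\mathbb P(V)$ be the image of the section $\mathbb P(\mathcal O)\subset Y$. Then $Z\times\{v\}\subset X$ if and only if $\lambda_0(Q)=0$. By (4), $\mathbb P(\Lambda_Z)=\{v\}$ unless $Z$ belongs to some $|\mathcal M_i|$.

Let $Z\in|\mathcal M_i|$. Then $\mathbb P(\Lambda_Z)$ is a line, and $Z\times\mathbb P(\Lambda_Z)$ is the part of $\mathbb P(\mathcal O\oplus\mathcal M_i)$ lying over $Z$. Coordinates on this line are given by the unit section $t$ of $\mathcal O$ and a section $u$ of $\mathcal M_i$ with no zero on $Z$. In these coordinates $v=\{u=0\}$.

The quotient by $u$ of any section of $\mathcal M_i$ is constant on $Z$. Hence $Q$ restricts to
$$Q_0(t,u)+\lambda_i(Q)\,\omega\,u^2,\qquad\omega=(w_i/u^2)|_Z\in\mathcal O_Z,$$
where $Q_0$ has constant coefficients. By the equation $w_i^2=f_i$, the elements $1,\omega$ form a basis of $\mathcal O_Z$, also when $Z$ is a double point. Thus $Z\times\{x\}\subset X$ if and only if both $Q_0$ and $\lambda_i(Q)u^2$ vanish at $x$. If $\lambda_i(Q)=0$, such a point exists. If $\lambda_i(Q)\ne0$, it can only be $v$. The criterion now follows from Lemma 1.1.

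Finally, $|2H|$ has no base points, so its general member is smooth. ∎

Now let $\mathcal E$ be as in (c), and put $V^*=H^0(\mathcal E)$. The slope of $\mathcal E$ is less than 2, so $h^0(\mathcal E(-Z))=0$ and $\dim\Lambda_Z=1$ for all $Z$. Therefore $V\otimes\mathcal O\to\mathcal Q^{[2]}$ is onto. Its kernel is a line bundle $\mathcal L^{-1}$ with
$$\mathcal L\equiv(2n+1)(F_1+F_2)-n\Delta.$$
The double locus $T\subset Y$ is the image of the morphism $(p,q)\mapsto(p,\mathbb P(\Lambda_{p+q}))$.

**Proposition 2.3.** *An effective divisor $X\equiv-K_Y$ is embedded by $|H|$ if and only if $T\not\subset X$. On every elliptic curve there is a bundle $\mathcal E$ as in (c) with a smooth such divisor.*

*Proof.* The condition is clearly necessary. Suppose $T\not\subset X$. The equation of $X$ defines a section $s$ of $\mathcal L^{n+1}\otimes\mathcal B^{[2]}$, where $\deg\mathcal B=-(2n+1)$. By Lemma 1.1 we must show that $s$ has no zero.

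The images of $s$ in $\mathcal L^{n+1}\otimes\mathrm{pr}_i^*\mathcal B$, $i=1,2$, are nonzero. Their divisors $A_1,A_2$ are exchanged by the involution of $C\times C$, and
$$A_1\equiv n(2n+1)F_1+(n+1)(2n+1)F_2-n(n+1)\Delta.$$
One computes
$$A_i^2=0,\qquad A_1A_2=A_1\Delta=(2n+1)^2.$$
All curves on an abelian surface are nef. So each component of $A_i$ has intersection 0 with $A_i$, and it is numerically proportional to $A_i$ by the Hodge index theorem. As $A_1A_2>0$, the two divisors have no common component. Hence $s$ has finitely many zeros. Their number is
$$c_2(\mathcal L^{n+1}\otimes\mathcal B^{[2]})=A_1(A_2-\Delta)=0.$$

For existence, take a connected cyclic étale cover $\pi:C'\to C$ of degree $n+1$ and a line bundle $\mathcal N$ of degree $2n+1$ on $C'$. Put $\mathcal E=\pi_*\mathcal N$. Its pullback to $C'$ is a sum of translates of $\mathcal N$, so $\mathcal E$ is semistable, and hence stable.

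The points of a fibre of $\pi$ give coordinates $x_0,\dots,x_n$ on the corresponding fibre of $Y$. The powers $x_i^{n+1}$ span the subbundle $\pi_*(\mathcal N^{n+1})\subset S^{n+1}\mathcal E$. The degree of $\mathcal N^{n+1}$ is divisible by $n+1$, so it is a pullback from $C$. Therefore $\pi_*(\mathcal N^{n+1})$ splits under the covering group into $n+1$ line bundles of degree $2n+1$.

These define divisors $X_0,\dots,X_n\equiv-K_Y$. After scaling the coordinates, their equations in a fibre are
$$\sum_{i=0}^n\zeta^{ij}x_i^{n+1}=0,\qquad j=0,\dots,n,$$
with $\zeta$ a primitive $(n+1)$-st root of unity. So the $X_j$ are smooth and have no common point. At least one of them does not contain $T$. ∎

This completes the proof of Theorem 0.1.

**Remark 2.4.** For $n=2$ and $\mathcal F=\mathcal M_1\oplus\mathcal M_2$, the image of $Y$ is the cone over a quartic scroll with two double lines, as in [ADS, Remark 2.4]. Proposition 2.2 shows that the case $\mathcal F=\mathcal A_2\otimes\mathcal M$, in which the two lines coincide, occurs as well.

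## 3. A Castelnuovo inequality for vector bundles

In this section $g\ge2$. Let $\mathcal Q$ be a globally generated bundle of rank $n$ and degree $e$ on $C$, and let $1\le m\le n$. We assume:

$(*_m)$ *The map $H^0(\mathcal Q)\to H^0(\mathcal Q|_Z)$ has rank at least $n+m$ for all $Z$, and it is onto for general $Z$.*

Equivalently, $H^0(\mathcal Q(-p))\to\mathcal Q(-p)|_q$ has rank at least $m$ for all $(p,q)$, and rank $n$ for general $(p,q)$. Let $\mu_{\min}(\mathcal Q)$ be the least slope of a nonzero quotient bundle.

**Lemma 3.1.** *We have $e>m$ and $\mu_{\min}(\mathcal Q)\ge1+\dfrac{mg}{e-m}$.*

*Proof.* Let $\mathcal K$ be the kernel of $H^0(\mathcal Q)\otimes\mathcal O\to\mathcal Q$. The evaluation maps above form a homomorphism $\mathrm{pr}_1^*\mathcal K\to\mathrm{pr}_2^*\mathcal Q(-\Delta)$. Pull it back to the normalization of an irreducible curve $D\subset C\times C$. Let $\mathcal I$ be its image there, of rank $r$.

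Subsheaves of the pullback of $\mathcal K$ have degree $\le0$, and quotients of the pullback of $\mathcal Q$ have degree $\ge0$. Hence
$$-eF_1D\ \le\ \deg\mathcal I\ \le\ eF_2D-r\Delta D.$$
As $r\ge m$ and $\Delta^2<0$, the class $P=e(F_1+F_2)-m\Delta$ is nef.

Apply the same estimate to a quotient bundle of rank $n'$ and degree $e'$, and to a general member $D$ of a very ample system. Then $r=n'$. So $e'(F_1+F_2)-n'\Delta$ has nonnegative intersection with all ample classes, and hence with $P$. This means
$$(e'-n')(e-m)\ge n'mg.$$
Since $e-m=PF_1\ge0$, both assertions follow. ∎

Fix a real number $\nu$ with $0<\nu\le\mu_{\min}(\mathcal Q)$. For $j\ge0$ put
$$\mathcal G_j=\omega_C\otimes(\mathcal Q^\vee)^{\otimes j},\qquad c_j=\frac{h^0(\mathcal G_j)}{n^j},\qquad\Phi_j=g-\frac{j\nu}2,\qquad\kappa=\frac mn.$$
Since $\mathcal Q^\vee$ is a subsheaf of $n\mathcal O$, we have $g=c_0\ge c_1\ge\cdots$.

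The next lemma adapts to vector bundles a classical device of Castelnuovo theory, the comparison of two divisors with one common point (compare [Ac] for several linear series on a curve).

**Lemma 3.2.** *If $c_j>0$, then $\Phi_j\ge1$ and*
$$c_j-2c_{j+1}+c_{j+2}\ \ge\ \kappa\,c_j/\Phi_j.$$

*Proof.* Let $r$ be the rank of the subsheaf of $\mathcal G_j$ generated by its global sections. Tensor products of semistable bundles are semistable, so the Harder–Narasimhan slopes of this subsheaf lie in $[0,\,2g-2-j\nu]$. In particular $\Phi_j\ge1$.

Clifford's theorem for semistable bundles of slope in $[0,2g-2]$ states that $h^0\le\frac12\deg+\operatorname{rk}$ [BGN, Theorem 2.1]. Applied to the Harder–Narasimhan factors, it gives
$$h^0(\mathcal G_j)\le r\,\Phi_j.\tag{5}$$

Choose a general point $p\in C$, so that $h^0(\mathcal G_j(-p))=h^0(\mathcal G_j)-r$. By $(*_m)$, $n$ general sections of $\mathcal Q(-p)$ define a map $n\mathcal O(p)\to\mathcal Q$ which is an isomorphism outside a finite set $\Gamma$. We may take $\Gamma$ nonempty.

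Again by $(*_m)$, $m$ general sections of $\mathcal Q(-p)$ are independent at each point of $\Gamma$. Together with $n-m$ general sections of $\mathcal Q$, they define a map $m\mathcal O(p)\oplus(n-m)\mathcal O\to\mathcal Q$ which is an isomorphism near $\Gamma$. Dualizing gives inclusions
$$\mathcal Q^\vee\subset\mathcal S=n\mathcal O(-p),\qquad\mathcal Q^\vee\subset\mathcal S'=m\mathcal O(-p)\oplus(n-m)\mathcal O.$$
At every point of $C$ at least one of them is an equality. Therefore the sequence
$$0\to\mathcal Q^\vee\otimes\mathcal Q^\vee\to(\mathcal S\otimes\mathcal Q^\vee)\oplus(\mathcal Q^\vee\otimes\mathcal S')\to\mathcal S\otimes\mathcal S'\to0$$
is exact. Tensoring with $\mathcal G_j(p)$ and taking sections, we get
$$2n\,h^0(\mathcal G_{j+1})\le h^0(\mathcal G_{j+2}(p))+nm\,h^0(\mathcal G_j(-p))+n(n-m)\,h^0(\mathcal G_j).$$
Since $\mathcal Q^{\otimes(j+2)}$ is globally generated, Serre duality gives $h^0(\mathcal G_{j+2}(p))=h^0(\mathcal G_{j+2})$. Dividing by $n^{j+2}$, we find
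$$c_j-2c_{j+1}+c_{j+2}\ge\kappa r/n^j.$$
Now use (5). ∎

**Theorem 3.3.** *Assume $(*_m)$, and let $0<\nu\le\mu_{\min}(\mathcal Q)$. Then $h^1(\mathcal Q)<ng$, and the number*
$$y=\frac{ng}{ng-h^1(\mathcal Q)}=\frac{ng}{e+n-h^0(\mathcal Q)}$$
*satisfies*
$$g\ \ge\ \frac mn\,y^2+\frac\nu4\,(y-1).$$

*Proof.* By Lemma 3.2 there is a last index $J$ with $c_J>0$. The same lemma shows, by descending induction, that $c_j>c_{j+1}$ for $j\le J$. Put
$$y_j=\frac{c_j}{c_j-c_{j+1}},\qquad\alpha=\frac\nu4,\qquad R(t)=\kappa t^2+\alpha(t-1).$$
We prove $\Phi_j\ge R(y_j)$ by descending induction. The case $j=0$ is the theorem.

For $j=J$ we have $y_J=1$ and $\Phi_J\ge1\ge\kappa$. Let $j<J$, and write $t=y_j$, $t'=y_{j+1}$ and $\varepsilon=t-t'$. Dividing the inequality of Lemma 3.2 by $c_j-c_{j+1}$ gives $1-(t-1)/t'\ge\kappa t/\Phi_j$, that is,
$$(1-\varepsilon)\Phi_j\ge\kappa tt'.$$
In particular $\varepsilon<1$.

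If $\varepsilon(\kappa t+\alpha)\ge\alpha$, then
$$\kappa tt'-(1-\varepsilon)R(t)=(t-1)\bigl(\varepsilon(\kappa t+\alpha)-\alpha\bigr)\ge0,$$
and so $\Phi_j\ge R(t)$.

If $\varepsilon(\kappa t+\alpha)<\alpha$, then
$$R(t)-R(t')=\varepsilon\bigl(\kappa(t+t')+\alpha\bigr)\le2\alpha.$$
This is clear for $\varepsilon\le0$, and for $\varepsilon>0$ it follows from $t'<t$. Hence $\Phi_j=\Phi_{j+1}+2\alpha\ge R(t')+2\alpha\ge R(t)$. ∎

*Proof of Theorem 0.2.* Suppose $g\ge2$.

**The case $k=1$.** By Lemma 1.1, $\mathcal E$ satisfies $(*_n)$, and $h^0(\mathcal E)\ge2n+1$. With $u=d-n$, formula (1) reads $u(u-1)=n(n+1)g$. So $u>n+1$. We apply Lemma 3.1 and Theorem 3.3 to $\mathcal E$, with
$$\nu=1+\frac{ng}u=\frac{u+n}{n+1},\qquad y\ge\frac{ng}{u-1}=\frac u{n+1}.$$
This gives
$$\frac{u(u-n-1)}{n(n+1)^2}=g-\frac{u^2}{(n+1)^2}\ \ge\ \frac{(u+n)(u-n-1)}{4(n+1)^2}.$$
Thus $4u\ge n(u+n)$, which forces $n\le3$. For $n=2,3$ there is no smooth $n$-dimensional scroll in $\mathbb P^{2n}$ over a curve of genus $\ge2$, by [La], [Au] and [IT].

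**The case $k\ge2$, $n\ge21$.** By Proposition 1.3, the bundle $\mathcal Q$ of Section 1 satisfies $(*_{n-1})$. Put $x=d/k$ and $s=\sqrt g$. Dividing (2) by $k^2$ gives
$$x^2-2nx+e=\frac{x+e+2n(g-1)}k+n(n-1)(g-1).$$
Since $k\ge2$, it follows that
$$(x-n)^2+\tfrac12(e-x)\le n^2g.\tag{6}$$

If $b<0$, then $x<e$, so $x\le n(s+1)$. By (3), $e\le(n+1)(s+1)$. Moreover $h^0(\mathcal Q)\ge2n+1$ by Proposition 1.3 (ii).

If $b\ge0$, then $x\ge e\ge n+1$, the last inequality by Lemma 3.1. The left side of (6) increases with $x$ in this range, so $e\le n(s+1)$. Moreover $h^0(\mathcal Q)\ge2n$.

In both cases
$$e\le(n+1)(s+1),\qquad y\ge\frac{ns}{n+1}>1.$$
By Lemma 3.1,
$$\mu_{\min}(\mathcal Q)\ge1+\frac{(n-1)s^2}{(n+1)s+2}\ \ge\ \frac{n-1}{n+1}(s+1)=:\nu.$$

If $g=2$, then $\nu>2=2g-2$. So $h^1(\mathcal Q)=0$ and $y=1$, a contradiction.

If $g\ge3$, Theorem 3.3 gives
$$4(n+1)^2s^2\ge4n(n-1)s^2+(n-1)(s+1)(ns-n-1),$$
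that is,
$$n^2-13n-4\ \le\ \frac{(n-1)(n+1+\sqrt g)}{g}.$$
The right side decreases with $g$, so it is less than $(n-1)(n+3)/3$. Hence $2n^2-41n-9<0$, which is false for $n\ge21$. ∎
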